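# Purely inseparable points and automorphisms of surfaces of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every positive characteristic we construct a family of smooth simply connected surfaces with ample canonical bundle whose perfections carry an automorphism with irrational dynamical degree and no periodic curve. We deduce that purely inseparable points can be Zariski dense on a surface of general type over a global function field, even when the surface is totally degenerate at some place. Kim's finiteness theorem for curves therefore does not extend to surfaces.

## 1. Introduction

Let $K$ be a field of characteristic $p>0$, with algebraic closure $\bar K$ and perfect closure $K^{\rm perf}$. Let $q>1$ be a power of $p$ and let $\ell\neq p$ be a prime. For $x=(x_0:x_1:x_2)$ and $y=(y_0:y_1:y_2)$ we write
$$x^q:=(x_0^q:x_1^q:x_2^q),\qquad x\cdot y:=x_0y_0+x_1y_1+x_2y_2 .$$

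If $X$ is a projective $K$-scheme, its perfection $X^{\rm perf}$ is the inverse limit of $X$ along the absolute Frobenius. It has the same topological space as $X$ and the same points in every perfect field. Moreover ${\rm Pic}(X^{\rm perf})={\rm Pic}(X)[1/p]$, and a universal homeomorphism induces an isomorphism of perfections [BS, §3]. Let $X$ be a surface. The *dynamical degree* of an endomorphism of $X$, or of a $K^{\rm perf}$-automorphism of $X^{\rm perf}$, is the spectral radius of its action on the numerical divisor classes of $X_{\bar K}$.

We first recall the following result, which answered a question of Voloch.

**Theorem 1.1** (Kim [K]). *Let $K$ be a global function field and let $C$ be a smooth projective non-isotrivial curve over $K$ of genus at least two. Then $C(K^{\rm perf})$ is finite.*

For subvarieties of abelian varieties, the corresponding problem is part of the full Mordell–Lang conjecture (see [AV1] and [GM]). For a surface $S$ of general type, the analogous statement is that $S(K^{\rm perf})$ is not Zariski dense.

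Some surfaces have to be set aside, as they do for Lang's conjecture in characteristic $p$ (cf. [AV2]). There are unirational surfaces of general type [Sh]. Frobenius also produces many points on a surface that is defined over a finite field, or that is swept out by copies of a curve defined over one. We call $S$ *partly constant* if there is a dominant rational map
$$Z_{\bar K}\times T\dashrightarrow S_{\bar K},$$
where $Z$ is a variety over $\bar{\mathbb F}_p$ and $T$ is a curve over $\bar K$. This includes all the cases just listed. The first question we consider is whether non-density holds for the surfaces of general type that are not partly constant.

The second question concerns self-maps. A variety of general type has only finitely many separable dominant self-maps [ML]. The inseparable endomorphisms of such surfaces that we know from the literature are built from Frobenius maps, their roots on Deligne–Lusztig varieties, and the partial Frobenius maps of products of curves, Hilbert modular surfaces and moduli spaces of shtukas. Their dynamical degrees are rational powers of $p$, and one may ask whether this is always so.

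We shall answer both questions in the negative. Let $B(x,y)$ be a form of bidegree $(2,2)$ with coefficients in $K$. Consider the subschemes
$$S=S_B:\ \ x^q\cdot y=B(x,y)=0,\qquad\qquad Y=Y_B:\ \ x\cdot z=B(x,z^q)=0$$
of $\mathbb P^2\times\mathbb P^2$, and the morphisms
$$\pi:S\to\mathbb P^2,\ (x,y)\mapsto x,\qquad \rho:Y\to\mathbb P^2,\ (x,z)\mapsto z,\qquad \nu:Y\to S,\ (x,z)\mapsto(x,z^q).$$

**Definition 1.2.** The form $B$ is *admissible* if $S$ is a smooth surface and the morphisms $\pi$ and $\rho$ are finite and generically étale.

**Proposition 1.3.** *The admissible forms make up a dense open subset of the space $\mathbb P^{35}$ of all forms. If $B$ is admissible, then:*

- *the surface $S_{\bar K}$ is connected and simply connected, and its canonical bundle is ample;*
- *the morphism $\nu$ is a universal homeomorphism;*
- *the morphisms $\pi$ and $\rho$ are locally free of degree two.*

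Let $\sigma_1$ be the covering involution of $\pi$ and let $\tau$ be that of $\rho$. Since $\nu$ is invertible on perfections, we obtain $K^{\rm perf}$-automorphisms
$$\sigma_2:=\nu\circ\tau\circ\nu^{-1},\qquad \phi:=\sigma_2\circ\sigma_1$$
of $S^{\rm perf}$.

These maps can be described on a point $(x,y)\in S(\bar K)$ as follows. The involution $\sigma_1$ keeps $x$. It replaces $y$ by the other point in which the conic $B(x,-)=0$ meets the line with coefficients $x^q$. The involution $\sigma_2$ keeps $y$. It replaces $x$ by the other point in which the conic $B(-,y)=0$ meets the line with coefficients $y^{1/q}$.

If $K$ is infinite and finitely generated, we view it as a function field in one variable over a subfield. We then write $h$ for the usual Weil height on $\mathbb P^2(\bar K)$, and we put $h(P):=h(\pi(P))$ for $P\in S(\bar K)$.

We can now state the main result.

**Theorem 1.4.** *Let $B$ be an admissible form over $K$ and let $S=S_B$.*

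*(a) The dynamical degree of $\phi$ is*
$$\lambda=\frac{\big(q+1+\sqrt{q^2+q+1}\,\big)^2}{q}.$$
*No positive power of $\lambda$ is rational, and no irreducible curve on $S_{\bar K}$ is periodic under $\phi$.*

*(b) Suppose that $K$ is infinite and finitely generated. There is a constant $c_0$ with the following property. If $P\in S(\bar K)$ and $h(P)>c_0$, then the orbit*
$$\{\phi^n(P)\mid n\in\mathbb Z\}\subseteq S(K(P)^{\rm perf})$$
*meets every non-empty open subset of $S_{\bar K}$ in a set of unbounded height.*

*(c) For a suitable finite field $k$, one can choose $B$ over $K=k(t)$ so that a decomposition group at $t=0$ fixes a non-zero vector of $H^2(S_{\bar K},\mathbb Q_\ell)$. Such a surface is not partly constant.*

There is no Tate twist in (c), so the fixed vector has weight zero. This is what we mean by total degeneration.

Since $\pi$ is surjective, points as in (b) exist. Taking $L=K(P)$ for a surface as in (c), we obtain the answer to the first question.

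**Corollary 1.5.** *For every prime $p$ there are a global function field $L$ of characteristic $p$ and a smooth projective surface $S$ over $L$ with the following properties. The surface is geometrically simply connected, has ample canonical bundle and is not partly constant. The set $S(L^{\rm perf})$ is Zariski dense, and its intersection with every non-empty open subset has unbounded height.*

The next corollary answers the second question.

**Corollary 1.6.** *Let $B$ be an admissible form over a finite field whose cardinality $r$ is a power of $q$. Then $S_B$ has a purely inseparable endomorphism of dynamical degree $r\lambda$ with no periodic curve.*

**Remark 1.7.** Parts (a) and (b) apply to every member of the family, including the generic one. They concern purely inseparable points only. We do not know whether the generic member has dense points over some finitely generated field, nor whether it is covered by curves of genus one.

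For $q=1$ the surfaces $S$ and $Y$ coincide, and they are the K3 surfaces of Wehler [W]. The use of two covering involutions is his, and the argument with heights in subsection 2.2 follows Silverman's study of those surfaces [Si]. The threefold $x^q\cdot y=0$ is one of the varieties of unseparated flags of Haboush and Lauritzen [HL]. The new observation is that twisting one of Wehler's two equations by Frobenius makes the canonical bundle ample, while both involutions survive on the perfection.

Proposition 1.3 is proved in subsection 2.1, and the theorem is then proved in two steps. In subsection 2.2 we compute the action of the involutions on divisors, which gives (a), (b) and Corollary 1.6. In subsection 2.3 we prove (c) by letting $S$ degenerate to a union of two surfaces whose intersection contains a hexagon.

## 2. Proof of Theorem 1.4

### 2.1. Proof of Proposition 1.3

We may assume that $K$ is algebraically closed. Consider the hypersurfaces
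$$F:\ x^q\cdot y=0,\qquad\qquad G:\ x\cdot z=0$$
in $\mathbb P^2\times\mathbb P^2$. The projection of $F$ to the $x$-plane and the projection of $G$ to the $z$-plane are $\mathbb P^1$-bundles, whose fibres are lines in the other factor. In particular $F$ is a smooth simply connected threefold.

The morphism $G\to F$ given by $(x,z)\mapsto(x,z^q)$ is finite, and it is bijective on points with values in any algebraically closed field. It is thus a universal homeomorphism, and so is its base change $\nu$.

The subscheme $S$ is a very ample divisor on $F$. By Bertini's theorem it is smooth for $B$ in a dense open set. When it is smooth, it is connected and simply connected by the Lefschetz theorem [SGA2, XII, Cor. 3.5].

Fix a point $x$. The fibre $\pi^{-1}(x)$ is cut out on a line by a binary quadratic form $B_x$. The map $B\mapsto B_x$ is linear and surjective onto a space of dimension three. The pairs $(x,B)$ with $B_x=0$ therefore form a closed subset of codimension three in $\mathbb P^2\times\mathbb P^{35}$. Its image in $\mathbb P^{35}$ is a proper closed subset, and $\pi$ is finite exactly when $B$ lies outside this image. In that case $S$ is a relative Cartier divisor of degree two in a $\mathbb P^1$-bundle, so $\pi$ is locally free of degree two. It is generically étale if and only if some $B_x$ has non-zero discriminant. This is again a non-empty open condition, also when $p=2$.

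The same argument applies to $\rho$. Indeed, for fixed $z$, the restriction of $B(-,z^q)$ to the line $x\cdot z=0$ is an arbitrary binary quadratic form depending linearly on $B$.

Finally, adjunction gives
$$\omega_S\simeq\mathcal O(q-1,0)|_S=\pi^*\mathcal O(q-1).$$
This bundle is ample because $\pi$ is finite and $q>1$. ∎

### 2.2. The orbits of $\phi$

*In this subsection $B$ is an arbitrary admissible form.*

Let $H_1$ and $H_2$ be the classes of $\mathcal O(1,0)$ and $\mathcal O(0,1)$ on $S$. Let $H_x$ and $H_z$ be the corresponding classes on $Y$. Thus
$$\nu^*H_1=H_x,\qquad \nu^*H_2=qH_z .$$
Put $a:=2q+2$.

**Lemma 2.1.** *In ${\rm Pic}(S)$ and ${\rm Pic}(Y)$ we have*
$$\sigma_1^*H_1=H_1,\qquad\sigma_1^*H_2=aH_1-H_2,\qquad\tau^*H_z=H_z,\qquad\tau^*H_x=aH_z-H_x .$$

*Proof.* The surface $S$ is a complete intersection of bidegrees $(q,1)$ and $(2,2)$, and $Y$ is one of bidegrees $(1,1)$ and $(2,2q)$. Hence
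$$H_1^2=2,\quad H_1H_2=a,\quad H_2^2=2q,\qquad\qquad H_z^2=2,\quad H_xH_z=a,\quad H_x^2=2q .$$

The first formula of the lemma is clear. The involution $\sigma_1$ acts on $\pi_*\mathcal O_S$ by $s\mapsto{\rm Tr}(s)-s$, so that $s\cdot\sigma_1^*(s)={\rm Nm}(s)$. A line bundle $M$ on $S$ is trivial locally over $\mathbb P^2$. Applying the last identity to its transition functions, we find
$$M\otimes\sigma_1^*M\simeq\pi^*{\rm Nm}(M).$$
Thus $H_2+\sigma_1^*H_2=nH_1$ for some integer $n$. Intersecting with $H_1$ gives $2a=2n$. The proof for $\tau$ is the same, and it does not require $Y$ to be smooth. ∎

It follows that in ${\rm Pic}(S)[1/p]$ we have
$$\sigma_2^*H_2=H_2,\qquad\sigma_2^*H_1=\frac aqH_2-H_1 .$$
Let $\theta>\theta'$ be the roots of $X^2-aX+q$, namely $q+1\pm\sqrt{q^2+q+1}$. Then $\lambda=\theta^2/q=\theta/\theta'$. Define real divisor classes
$$D_+:=\theta H_1-H_2,\qquad D_-:=H_2-\theta'H_1 .$$
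Using $\theta+\theta'=a$ and $a\theta=\theta^2+q$, we compute
$$\sigma_1^*D_+=H_2-\theta'H_1=D_-,\qquad\qquad \sigma_2^*D_+=\frac{\theta^2}{q}H_2-\theta H_1=\lambda D_- .$$
Since $\sigma_1$ and $\sigma_2$ are involutions, we conclude that
$$\phi^*D_+=\lambda D_+,\qquad\phi^*D_-=\lambda^{-1}D_-,\qquad D_++D_-=(\theta-\theta')H_1 . \tag{1}$$

**Proof of Theorem 1.4 (a).** The map $\nu^*$ multiplies intersection numbers by $\deg\nu$, and $\sigma_1$ and $\tau$ are automorphisms. Hence $\phi^*$ preserves the intersection form. It also preserves the plane spanned by $D_+$ and $D_-$, which contains an ample class. By the Hodge index theorem, the orthogonal complement of this plane is negative definite, so the eigenvalues of $\phi^*$ on it have absolute value one. The dynamical degree is therefore $\lambda$.

The integer $q^2+q+1$ lies strictly between $q^2$ and $(q+1)^2$, so $\theta$ and $\theta'$ are conjugate quadratic irrationals. The conjugate of $\lambda^n$ is thus $\lambda^{-n}$. As $\lambda>1$, the number $\lambda^n$ is irrational for all $n\neq0$.

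Let $C$ be an irreducible curve on $S_{\bar K}$. The restriction of $\nu$ to any irreducible curve has degree a power of $p$ onto its image. The projection formula then shows that for each $n\geq1$ there is an integer $m$ such that
$$M\cdot\phi^n(C)=p^m\,\big((\phi^n)^*M\cdot C\big)$$
for all divisor classes $M$. Here $\phi^n(C)$ carries its reduced structure. If $\phi^n(C)=C$, then (1) gives
$$D_\pm\cdot C=p^m\lambda^{\pm n}\,(D_\pm\cdot C).$$
Since $\lambda^{\pm n}$ is irrational, we get $D_+\cdot C=D_-\cdot C=0$. Hence $H_1\cdot C=0$, which contradicts the ampleness of $H_1$. ∎

**Proof of Theorem 1.4 (b).** For $P=(x,y)\in S(\bar K)$ put
$$h_+(P):=\theta\,h(x)-h(y),\qquad h_-(P):=h(y)-\theta'h(x).$$
We have $h_++h_-=(\theta-\theta')h$. As $H_1$ is ample, $h_+$ and $h_-$ are bounded above by a constant multiple of $h+1$.

We apply the functoriality of Weil heights [BG, §2.3] to the relations of Lemma 2.1 on the projective varieties $S$ and $Y$. We also use the identity $h(z^q)=q\,h(z)$. The computation leading to (1) then gives
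$$h_+\circ\phi=\lambda h_++O(1),\qquad h_-\circ\phi^{-1}=\lambda h_-+O(1)$$
on $S(\bar K)$. Choose $c\geq 0$ such that both error terms are at most $(\lambda-1)c$ in absolute value. By induction on $n\geq0$,
$$h_\pm(\phi^{\pm n}(P))-c\ \geq\ \lambda^n\,(h_\pm(P)-c). \tag{2}$$

Put $c_0:=2c/(\theta-\theta')$ and suppose that $h(P)>c_0$. Then $h_+(P)>c$ or $h_-(P)>c$. Let $\psi:=\phi$ in the first case and $\psi:=\phi^{-1}$ otherwise. By (2), the height $h(\psi^n(P))$ tends to infinity.

Let $W_n$ be the Zariski closure in $S_{\bar K}$ of $\{\psi^m(P)\mid m\geq n\}$. These closed sets decrease, so they are all equal to one set $W$ for large $n$. Since $\psi$ is a homeomorphism, we have $\psi(W_n)=W_{n+1}$, and hence $\psi(W)=W$. The set $W$ is infinite. If it had dimension one, then $\psi$ would permute its finitely many one-dimensional components, contrary to (a). Thus $W=S_{\bar K}$.

Every non-empty open set therefore contains $\psi^n(P)$ for arbitrarily large $n$. These points are rational over $K(P)^{\rm perf}$, because $\phi$ is defined over $K^{\rm perf}$. ∎

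**Proof of Corollary 1.6.** Let ${\rm Fr}:S\to S$ be the $r$-th power Frobenius. The formula $(x,y)\mapsto(x^r,y^{r/q})$ defines a morphism $\mu:S\to Y$, because
$$x^r\cdot y^{r/q}=(x^q\cdot y)^{r/q},\qquad B(x^r,y^r)=B(x,y)^r .$$
It satisfies $\nu\circ\mu={\rm Fr}$. Hence
$$f:=\nu\circ\tau\circ\mu\circ\sigma_1$$
is a purely inseparable endomorphism of $S$. On the perfection it induces ${\rm Fr}\circ\phi=\phi\circ{\rm Fr}$.

On numerical divisor classes, ${\rm Fr}$ acts as $r$ times an operator of finite order. The dynamical degree of $f$ is therefore $r\lambda$. Every curve on $S_{\bar{\mathbb F}_p}$ is periodic under ${\rm Fr}$, so a curve that is periodic under $f$ would be periodic under $\phi$. This is excluded by (a). ∎

### 2.3. End of the proof

*We now construct the form in part (c).*

Choose distinct elements $\gamma_0,\gamma_1,\gamma_2\in\bar{\mathbb F}_p^{\times}$ and let $\gamma$ be the diagonal matrix with these entries. Put
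$$B_1:=x\cdot y,\qquad B_2:=\gamma x\cdot y .$$
Let $S_1$ and $S_2$ be the divisors that these forms cut out on $F$, and let $C:=S_1\cap S_2$. All of these are defined over a finite field $k$, which we enlarge when necessary. The cohomology of a $k$-scheme always means that of its base change to $\bar k$, with coefficients in $\mathbb Q_\ell$.

**Lemma 2.2.** *The surfaces $S_1$ and $S_2$ are smooth and geometrically connected, and $H^1(S_1)=H^1(S_2)=0$. They meet transversally outside a finite set $\Sigma$. Frobenius has the eigenvalue $1$ on $H^1(C)$.*

*Proof.* The gradients of $x^q\cdot y$, $B_1$ and $B_2$ with respect to $(x;y)$ are
$$(0;\,x^q),\qquad(y;\,x),\qquad(\gamma y;\,\gamma x).$$
The first is independent of each of the other two. Hence $S_1$ and $S_2$ are smooth ample divisors on $F$. They are connected and simply connected by the Lefschetz theorem.

Suppose that the three gradients are dependent at a point of $C$. Then $y$ is an eigenvector of $\gamma$, so it is a coordinate point $e_i$. The equation $B_1=0$ gives $x_i=0$. Moreover $(\gamma-\gamma_i)x$ is a multiple of $x^q$. If $j$ and $l$ are the two other indices, this implies
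$$(\gamma_j-\gamma_i)\,x_jx_l^q=(\gamma_l-\gamma_i)\,x_lx_j^q .$$
Since $q>1$, this equation has finitely many solutions on the line $x_i=0$. This proves the second assertion, and it shows that $C$ has dimension one.

The curve $C$ contains the locus
$$C':\ x_0y_0=x_1y_1=x_2y_2=0 .$$
This is a cycle of six lines, whose vertices are the rational points $(e_i,e_j)$ with $i\neq j$. Thus $H^1(C')=\mathbb Q_\ell$, with trivial action of Frobenius. In the exact sequence
$$H^1(C)\to H^1(C')\to H^2_c(C\setminus C')\to H^2(C)$$
the last map is injective, since both groups have bases indexed by the irreducible components. So $H^1(C)$ surjects onto $H^1(C')$, which gives the last assertion. ∎

By Proposition 1.3 and Bertini's theorem, there is an admissible form $B_3$ over $k$ whose divisor $S_3$ on $F$ avoids $\Sigma$ and meets $C$ transversally. Put
$$K:=k(t),\qquad B:=B_1B_2+tB_3 .$$
The form $B$ is the generic point of a line in $\mathbb P^{35}$ through $B_3$, so it is admissible. Let $S=S_B$.

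**Lemma 2.3.** *The surface $S$ has a regular projective model $\mathcal X$ over $k[t]_{(t)}$ whose special fibre $X_0$ is the union of two smooth surfaces $\tilde S_1$ and $\tilde S_2$. Here $\tilde S_1$ is the blow-up of $S_1$ in finitely many points, $\tilde S_2\simeq S_2$, and $\tilde S_1\cap\tilde S_2\simeq C$.*

*Proof.* Let $\mathcal S$ be the hypersurface $B_1B_2+tB_3=0$ in $F\times{\rm Spec}\,k[t]_{(t)}$. Its special fibre is $S_1\cup S_2$. At the points of this fibre outside $C$, the scheme $\mathcal S$ is smooth over the base. At the points where $B_3\neq0$ it is regular, because the derivative of its equation with respect to $t$ does not vanish.

There remain the finitely many points of $C\cap S_3$. At such a point, local equations $u,v,w$ of $S_1,S_2,S_3$ form a system of coordinates on $F$, and they can be chosen so that $\mathcal S$ is given by
$$uv+tw=0 .$$

Let $\mathcal X$ be the blow-up of $\mathcal S$ along $S_1$. It is isomorphic to $\mathcal S$ over the regular locus, where $S_1$ is a Cartier divisor. Near one of the remaining points the ideal of $S_1$ is $(u,t)$, and there are two charts.

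- In the first chart, $t=us$ and $v=-sw$, and $(u,s,w)$ are coordinates. The special fibre is the union of $\tilde S_1=\{u=0\}$ and $\tilde S_2=\{s=0\}$.
- In the second chart, $u=ts'$ and $w=-s'v$, and $(t,s',v)$ are coordinates. The special fibre is smooth and is contained in $\tilde S_1$.

All the assertions can be read off from these charts. ∎

Let $\mathcal D\subseteq{\rm Aut}(\bar K/K)$ be a decomposition group at $t=0$ and let $I$ be its inertia subgroup.

**Lemma 2.4.** *The group $\mathcal D$ fixes a non-zero vector $\xi\in H^2(S_{\bar K},\mathbb Q_\ell)$.*

*Proof.* We have $H^1(\tilde S_1)=H^1(\tilde S_2)=0$. The Mayer–Vietoris sequence therefore gives a Frobenius-equivariant injection $H^1(C)\hookrightarrow H^2(X_0)$. By Lemma 2.2, there is a non-zero vector $\xi_0\in H^2(X_0)$ fixed by Frobenius.

Let $R$ be the strict henselization of $k[t]_{(t)}$ and let $K^{\rm sh}=\bar K^{I}\cap K^{\rm sep}$ be its fraction field. By proper base change, the specialization map is the $\mathcal D$-equivariant composite
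$$H^2(X_0)=H^2(\mathcal X_R,\mathbb Q_\ell)\xrightarrow{\ \alpha\ }H^2(S_{K^{\rm sh}},\mathbb Q_\ell)\xrightarrow{\ \beta\ }H^2(S_{\bar K},\mathbb Q_\ell).$$

The kernel of $\alpha$ is a quotient of $H^2_{X_0}(\mathcal X_R,\mathbb Q_\ell)$. Since $\mathcal X$ is regular and $X_0$ has two components, purity identifies this group with $\mathbb Q_\ell(-1)^2$. Geometric Frobenius acts on it as multiplication by $\#k$. Hence $\alpha(\xi_0)\neq0$.

The group $I$ has $\ell$-cohomological dimension one. By the Hochschild–Serre spectral sequence, the kernel of $\beta$ is $H^1(I,H^1(S_{\bar K},\mathbb Q_\ell))$. This vanishes because $S_{\bar K}$ is simply connected. We may thus take $\xi:=\beta(\alpha(\xi_0))$. ∎

**Proof of Theorem 1.4 (c).** In view of Lemma 2.4, it remains to show that the existence of $\xi$ prevents $S$ from being partly constant. Suppose that there is a dominant rational map
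$$g:V:=Z_{\bar K}\times T\dashrightarrow S_{\bar K}$$
as in the introduction. By de Jong's theorem on alterations [dJ, Th. 4.1], we may assume that $Z$ and $T$ are smooth, projective and connected. The map $g$ is defined on an open set $U\subseteq V$ whose complement has codimension at least two. By purity, $H^2(U,\mathbb Q_\ell)=H^2(V,\mathbb Q_\ell)$.

The variety $Z$ is defined over a finite field, and the other data are defined over a finite extension of $K$. The map
$$g^*:H^2(S_{\bar K},\mathbb Q_\ell)\to H^2(V,\mathbb Q_\ell)=H^2(Z)\ \oplus\ \big(H^1(Z)\otimes H^1(T)\big)\ \oplus\ H^2(T)$$
is therefore equivariant for an open subgroup $\mathcal D'\subseteq\mathcal D$. After enlarging the extension, we may assume that the Jacobian of $T$ has semistable reduction at the corresponding place.

Let $\Phi\in\mathcal D'$ be a lift of a positive power of geometric Frobenius. Its eigenvalues on $H^i(Z)$ are Weil numbers of weight $i$ [D]. Its eigenvalue on $H^2(T)$ has weight two. Its eigenvalues on $H^1(T)$ have weights $0$, $1$ or $2$, by the description of the Tate module of a semistable abelian variety [SGA7, IX]. All the eigenvalues of $\Phi$ on $H^2(V,\mathbb Q_\ell)$ thus have weight at least one. Since $\Phi$ fixes $\xi$, we obtain
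$$g^*\xi=0 .$$

As $g$ is dominant, there are a locally closed surface $U'\subseteq U$ and a dense open set $S^\circ\subseteq S_{\bar K}$ such that $g$ induces a finite flat surjection $U'\to S^\circ$. Pull-back along this map is injective on cohomology with coefficients in $\mathbb Q_\ell$, by the existence of the trace map. Hence $\xi$ restricts to zero on $S^\circ$.

By purity, $\xi$ then lies in the image of a map $\mathbb Q_\ell(-1)^n\to H^2(S_{\bar K},\mathbb Q_\ell)$, given by the classes of the $n$ irreducible curves in the complement of $S^\circ$. Some positive power of $\Phi$ preserves each of these curves, and it acts on this image as multiplication by a positive power of $p$. But it also fixes $\xi$, and $\xi\neq0$. This contradiction completes the proof of the theorem. ∎

## References

[AV1] D. Abramovich and J. F. Voloch, *Toward a proof of the Mordell–Lang conjecture in characteristic $p$*, Internat. Math. Res. Notices (1992), no. 5, 103–115.

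[AV2] D. Abramovich and J. F. Voloch, *Lang's conjectures, fibered powers, and uniformity*, New York J. Math. 2 (1996), 20–34.

[BG] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[BS] B. Bhatt and P. Scholze, *Projectivity of the Witt vector affine Grassmannian*, Invent. Math. 209 (2017), 329–423.

[D] P. Deligne, *La conjecture de Weil. I*, Publ. Math. IHÉS 43 (1974), 273–307.

[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996), 51–93.

[GM] D. Ghioca and R. Moosa, *Division points on subvarieties of isotrivial semi-abelian varieties*, Int. Math. Res. Not. (2006).

[HL] W. Haboush and N. Lauritzen, *Varieties of unseparated flags*, Contemp. Math. 153 (1993), 35–57.

[K] M. Kim, *Purely inseparable points on curves of higher genus*, Math. Res. Lett. 4 (1997), 663–666.

[ML] M. Martin-Deschamps and R. Lewin-Ménégaux, *Applications rationnelles séparables dominantes sur une variété de type général*, Bull. Soc. Math. France 106 (1978), 279–287.

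[SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.

[SGA7] A. Grothendieck et al., *Groupes de monodromie en géométrie algébrique. I*, Lecture Notes in Math. 288, Springer, 1972.

[Sh] T. Shioda, *An example of unirational surfaces in characteristic $p$*, Math. Ann. 211 (1974), 233–236.

[Si] J. H. Silverman, *Rational points on K3 surfaces: a new canonical height*, Invent. Math. 105 (1991), 347–373.

[W] J. Wehler, *K3-surfaces with Picard number 2*, Arch. Math. 50 (1988), 73–82.
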